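\documentclass[10pt]{amsart}
\usepackage[leqno]{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\USC}{USC}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of the perturbation theorem]{A short proof of the perturbation theorem for an infinity Laplace equation with gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong, Smart, and Somersille that maximizing over $\ep$-balls turns a subsolution of
\[ -\Delta_\infty u-\beta|Du|=h, \]
with mixed boundary conditions, into a subsolution of a finite difference equation. The maximum over a ball, as a function of the radius, is shown directly to satisfy a linear differential inequality. No comparison with cones is needed.
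\end{abstract}

\maketitle

\section{Introduction}

Armstrong and Smart \cite{AS1,AS2} discovered that the 1-homogeneous infinity Laplacian
\[
\Delta_\infty u:=|Du|^{-2}\langle D^2u\,Du,Du\rangle
\]
can be studied by replacing a subsolution $u$ with its maximum $u^\ep$ over balls of radius $\ep$, which satisfies a finite difference inequality. With Somersille \cite{ASS}, they proved such a \emph{perturbation theorem} for the problem
\begin{equation}\label{eq:pde}
\left\{\begin{aligned}
&-\Delta_\infty u-\beta|Du|=h &&\text{in }\Omega,\\
&D_\nu u=0 &&\text{on }\Gamma_N,
\end{aligned}\right.
\end{equation}
where $\beta\in\R$, the function $h$ may change sign, and $\Gamma_N$ is a part of $\partial\Omega$. It is the main result of \cite{ASS}, and the source of the uniqueness and stability theorems there.

This article contains a simpler proof of that theorem. The idea is to fix $x$ and regard $m(t):=u^t(x)$ as the unknown. We check from the definition of subsolution that
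\begin{equation}\label{eq:ode}
-m''(t)-\beta m'(t)\le h^t(x)
\end{equation}
in the viscosity sense. The perturbation theorem is then the maximum principle for this linear inequality on the interval $[0,2\ep]$, read off at the midpoint.

Crandall, Evans, and Gariepy \cite{CEG} characterized infinity subharmonic functions by comparison with cones, and the argument of \cite{AS1} for $\beta=0$ and $h\equiv0$ starts from their result; see \cite[Lemma 4.6]{BCR} for a version with distance functions. In that case \eqref{eq:ode} is the known convexity of $m$ \cite[Lemma 4.1]{Crandall}. Crandall observed that this convexity can take the place of cones (see the closing remarks of \cite{AS1}), and the approach was developed in \cite{ACJS}. For $\beta\ne0$ and $h\equiv0$, Peres, Pete, and Somersille \cite{PPS} introduced exponential cones, and Chu \cite{Chu} gave a corresponding convexity criterion for $m$. Deriving a one-variable viscosity inequality for a maximum is also a familiar device, used for radial maxima by Harvey and Lawson \cite{HL} and for moduli of continuity by Li and Wang \cite{LW}.

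To our knowledge, the proof in \cite{ASS} is the only earlier one that covers the general case. It compares $u$ with cones whose profiles solve $-\gamma''-\beta|\gamma'|=k$ and are \emph{increasing}. When $k\neq0$, an increasing profile with the desired end values need not exist. That proof therefore uses two forms of comparison with cones, a shooting argument to select the profile, and a separate estimate for profiles that level off before the radius $2\ep$ \cite[Lemmas 3.1--3.3]{ASS}. None of these steps occurs here. Since $m$ is nondecreasing, any function touching it from above has nonnegative slope at the point of contact, whatever it does elsewhere. We may thus compare $m$ with the solution of a linear two-point problem without asking whether that solution is monotone. One argument covers all signs of $\beta$ and $h$, and it needs only upper semicontinuity of $u$.

Section~\ref{sec:statement} fixes the notation and states the theorem, correcting an interchange of two coefficients in the original statement. Section~\ref{sec:proof} gives the proof, which relies on none of the results cited above.

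\section{Statement of the main result}\label{sec:statement}

The hypotheses on the domain are those of \cite{ASS}. The set $\Omega\subseteq\R^n$ is bounded, open and connected, with $C^1$ boundary and outer unit normal $\nu$. Its boundary is the disjoint union of a nonempty closed set $\Gamma_D$ and a set $\Gamma_N$, and $\Omega$ is convex unless $\Gamma_N=\emptyset$. In particular,
\begin{equation}\label{eq:convex}
(z-p)\cdot\nu(z)\ge0\quad\text{for } z\in\Gamma_N,\ p\in\bar\Omega,\quad\text{with strict inequality if } p\in\Omega.
\end{equation}

For a $C^2$ function $\varphi$, let $\Delta^+_\infty\varphi$ equal $\Delta_\infty\varphi$ where $D\varphi\ne0$, and the largest eigenvalue of $D^2\varphi$ where $D\varphi=0$. Put
\[
L\varphi:=-\Delta_\infty^+\varphi-\beta|D\varphi|.
\]
Since $\Delta_\infty\varphi$ never exceeds that eigenvalue, $L\varphi$ is a lower semicontinuous function of the pair $(D\varphi,D^2\varphi)$. We write $\USC(V)$ for the real-valued upper semicontinuous functions on $V$. Local maxima are taken relative to $\bar\Omega$.

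\begin{definition}\label{def:visc}
Let $u,h\in\USC(\Omega\cup\Gamma_N)$. We call $u$ a \emph{viscosity subsolution} of \eqref{eq:pde} if, whenever $\varphi$ is $C^2$ near a point $y\in\Omega\cup\Gamma_N$ and $u-\varphi$ has a local maximum at $y$, either $L\varphi(y)\le h(y)$, or else $y\in\Gamma_N$ and $D_\nu\varphi(y)\le0$.
\end{definition}

Multiplying by a cutoff shows that it is equivalent to test with $\varphi\in C^2(\bar\Omega)$. For $t\ge0$, set
\[
\Omega_t:=\{x\in\bar\Omega:\dist(x,\Gamma_D)>t\}\quad\text{and}\quad K(x,t):=\bar B(x,t)\cap\bar\Omega.
\]
If $x\in\Omega_t$, then $K(x,t)$ is a compact convex subset of $\Omega\cup\Gamma_N$; when $\Gamma_N=\emptyset$ it is the whole ball. For such $x$ and $v\in\USC(\Omega\cup\Gamma_N)$ we write $v^t(x):=\max_{K(x,t)}v$. The difference quotients of a function $v$ are
\[
S^+_\ep v(x):=\sup_{w\in K(x,\ep)}\frac{v(w)-v(x)}{\ep}\quad\text{and}\quad S^-_\ep v(x):=\sup_{w\in K(x,\ep)}\frac{v(x)-v(w)}{\ep}.
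\]
Finally, we define the positive numbers
\begin{equation}\label{eq:coeff}
a^+_\ep:=\Big(\int_0^\ep e^{\beta s}\,ds\Big)^{-1}\quad\text{and}\quad a^-_\ep:=e^{\beta\ep}a^+_\ep.
\end{equation}
These are the coefficients of \cite{ASS}: they equal $\beta/(e^{\beta\ep}-1)$ and $\beta/(1-e^{-\beta\ep})$ if $\beta\ne0$, and both equal $1/\ep$ if $\beta=0$.

\begin{thm}[Armstrong, Smart, and Somersille {\cite[Theorem 2.2]{ASS}}]\label{thm:main}
Let $u,h\in\USC(\Omega\cup\Gamma_N)$, with $u$ a viscosity subsolution of \eqref{eq:pde}. For all $\ep>0$ and $x\in\Omega_{2\ep}$,
\begin{equation}\label{eq:main}
a^+_\ep S^-_\ep u^\ep(x)-a^-_\ep S^+_\ep u^\ep(x)\le h^{2\ep}(x).
\end{equation}
\end{thm}

\begin{remark}
In the arXiv version of \cite{ASS}, the theorem is stated for continuous $u$, and with $a^+_\ep$ and $a^-_\ep$ interchanged. The interchange is a misprint: Lemma 3.2 there, on which the proof rests, has the order shown in \eqref{eq:main}. Since $a^-_\ep-a^+_\ep=\beta$, interchanging the coefficients adds $\beta(S^-_\ep u^\ep+S^+_\ep u^\ep)$ to the left side of \eqref{eq:main}. For $\beta\le0$, the printed inequality is therefore a consequence of \eqref{eq:main}. For every $\beta>0$ it is false. Indeed, if $\Gamma_N=\emptyset$, $u(x)=x_1$ and $h\equiv-\beta$, it reads $\beta\le-\beta$, whereas \eqref{eq:main} holds with equality.
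\end{remark}

\section{The perturbation theorem}\label{sec:proof}

Throughout this section, $u$ and $h$ are as in Theorem~\ref{thm:main}. We first dispose of the Neumann condition by a standard perturbation of the test function (compare \cite[Section 7]{CIL} and \cite[Section 6]{LW}).

\begin{lem}\label{lem:neumann}
Let $\varphi$ be $C^2$ near $y\in\Omega\cup\Gamma_N$. If $u-\varphi$ has a local maximum at $y$, and $D_\nu\varphi\ge0$ at all points of $\Gamma_N$ near $y$, then $L\varphi(y)\le h(y)$.
\end{lem}

\begin{proof}
Fix $p\in\Omega$ and set $\varphi_\delta(z):=\varphi(z)+|z-y|^4+\delta|z-p|^2$. The local maximum of $u-\varphi_0$ at $y$ is strict, so $u-\varphi_\delta$ has local maxima at points $y_\delta\to y$ as $\delta\downarrow0$. For small $\delta>0$, if $y_\delta\in\Gamma_N$ then $D_\nu\varphi_\delta(y_\delta)>0$ by \eqref{eq:convex}. Hence Definition~\ref{def:visc} gives $L\varphi_\delta(y_\delta)\le h(y_\delta)$. The gradient and Hessian of $\varphi_\delta$ at $y_\delta$ converge to those of $\varphi$ at $y$, and the claim follows from the semicontinuity of $L$ and $h$.
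\end{proof}

The next lemma is the precise form of \eqref{eq:ode}.

\begin{lem}\label{lem:ode}
Let $x\in\Omega_R$ and $m(s):=u^s(x)$ for $0\le s\le R$. If $\gamma\in C^2((0,R))$ and $m-\gamma$ has a local maximum at $t\in(0,R)$, then
\[
-\gamma''(t)-\beta\gamma'(t)\le h^t(x).
\]
\end{lem}

\begin{proof}
After adding a constant to $\gamma$, we have $m\le\gamma$ near $t$, with equality at $t$. Since $m$ is nondecreasing, $\gamma(s)\ge m(s)\ge\gamma(t)$ for $s$ slightly larger than $t$. Thus either $\gamma'(t)>0$, or $\gamma'(t)=0\le\gamma''(t)$. Choose $y\in K(x,t)$ with $u(y)=m(t)$. As $h(y)\le h^t(x)$, it suffices to show that $-\gamma''(t)-\beta\gamma'(t)\le h(y)$.

If $\gamma'(t)>0$, then $m(s)\le\gamma(s)<u(y)$ for all $s$ slightly less than $t$, which forces $|y-x|=t$. For $z\in\bar\Omega$ near $y$,
\[
u(z)\le m(|z-x|)\le\gamma(|z-x|)=:\varphi(z),
\]
with equality at $y$. Near $y$, the function $\varphi$ is $C^2$ and $D\varphi(z)$ is a positive multiple of $z-x$. By \eqref{eq:convex} and Lemma~\ref{lem:neumann}, $-\gamma''(t)-\beta\gamma'(t)=L\varphi(y)\le h(y)$.

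If $\gamma'(t)=0$, we center the test function at $y$ instead. Let $c>\gamma''(t)\ge0$. By the triangle inequality and Taylor's formula, for $z\in\bar\Omega$ near $y$,
\[
u(z)\le m(t+|z-y|)\le\gamma(t+|z-y|)\le u(y)+\tfrac c2|z-y|^2=:\varphi(z),
\]
again with equality at $y$. Since $D\varphi(z)=c(z-y)$, \eqref{eq:convex} and Lemma~\ref{lem:neumann} give $-c=L\varphi(y)\le h(y)$. Now let $c\downarrow\gamma''(t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Fix $x\in\Omega_{2\ep}$ and $k>h^{2\ep}(x)$. The function $m(t):=u^t(x)$ is upper semicontinuous on $[0,2\ep]$, because $u$ is upper semicontinuous on the compact set $K(x,2\ep)$. Let $\gamma$ solve the linear problem
\[
-\gamma''-\beta\gamma'=k,\qquad\gamma(0)=m(0),\qquad\gamma(2\ep)=m(2\ep).
\]
(A solution exists, since the homogeneous equation is solved by $1$ and by the strictly increasing function $\int_0^te^{-\beta s}\,ds$.) By Lemma~\ref{lem:ode}, the maximum of $m-\gamma$ on $[0,2\ep]$ is attained at an endpoint. Hence $m(\ep)\le\gamma(\ep)$.

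We pass to difference quotients as in \cite{AS1}. Every $w\in K(x,\ep)$ satisfies $u^\ep(w)\ge u(x)=m(0)$. Also, if $z$ maximizes $u$ on $K(x,2\ep)$, then the midpoint $w$ of $x$ and $z$ lies in $K(x,\ep)$ and satisfies $u^\ep(w)\ge u(z)=m(2\ep)$. Therefore
\begin{equation}\label{eq:slopes}
\begin{aligned}
\ep S^-_\ep u^\ep(x)&\le m(\ep)-m(0)\le\gamma(\ep)-\gamma(0),\\
\ep S^+_\ep u^\ep(x)&\ge m(2\ep)-m(\ep)\ge\gamma(2\ep)-\gamma(\ep).
\end{aligned}
\end{equation}

Integrating $\frac{d}{ds}\big(e^{\beta s}\gamma'(t+s)\big)=-ke^{\beta s}$ over $0<s<\ep$ and using \eqref{eq:coeff}, we find $a^+_\ep\gamma'(t)-a^-_\ep\gamma'(t+\ep)=k$. A second integration, over $0<t<\ep$, yields
\[
a^+_\ep\big(\gamma(\ep)-\gamma(0)\big)-a^-_\ep\big(\gamma(2\ep)-\gamma(\ep)\big)=\ep k.
\]
Together with \eqref{eq:slopes}, this shows that the left side of \eqref{eq:main} is at most $k$. Letting $k\downarrow h^{2\ep}(x)$ finishes the proof.
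\end{proof}

\end{document}
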